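\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\kup}[1]{\langle #1\rangle}
\newcommand{\kupo}[1]{\langle #1\rangle_{\omega}}
\newcommand{\saddleA}{\vcenter{\hbox{\tikz[scale=0.6]{
  \draw (-1,-1) rectangle (1,1);
  \draw[red] (-0.5,-1)--(-0.5,1) (0.5,-1)--(0.5,1);
  \draw[red,->] (-0.5,0.6)--(-0.1,0.6);
  \draw[red,->] (0.5,0.6)--(0.1,0.6);
  \draw[densely dashed] (-0.5,0)--(0.5,0)
     node[midway,below,font=\tiny]{$\beta$};}}}}
\newcommand{\saddleB}{\vcenter{\hbox{\tikz[scale=0.6]{
  \draw (-1,-1) rectangle (1,1);
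  \draw[red] (-0.5,1) arc (180:360:0.5 and 0.7);
  \draw[red] (-0.5,-1) arc (180:0:0.5 and 0.7);
  \draw[red,->] (0,0.3)--(0,0.7);
  \draw[red,->] (0,-0.3)--(0,-0.7);}}}}

\title{Seamed surfaces and Frobenius traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the results of Khovanov and Robert on two $SL(2)$ evaluations of seamed surfaces. The first section states these results. The second section rewrites the sum over colorings as the trace of a product of linear factors, from which integrality and the local relations can be read off. The third section deduces the description of the state spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Seamed surfaces over a rank two Frobenius extension}

\subsection{Background and plan of the proof}
Equivariant Khovanov homology is built from the two-dimensional TQFT of a rank two Frobenius extension $(R,A)$ \cite{BN1,Kh2}. To remove the sign ambiguity in its cobordism maps, Caprau~\cite{Ca} and Clark--Morrison--Walker~\cite{CMW} let surfaces carry defect lines, or seams. Khovanov and Robert~\cite{KR} derived such a calculus from a sum over colorings, modelled on the Robert--Wagner formula~\cite{RW}. Their main result is that this sum of rational functions lies in $R$, obeys the expected local relations, and gives tensor powers of $A$ as state spaces. It is spread over the lemmas and corollaries of \cite[Section 3]{KR}, and we collect it in Theorem~\ref{thm:main}.

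The proof in \cite{KR} returns to colorings for each property. The denominator is cancelled by comparing the signs of the two colorings of a sphere, and symmetry is a separate step. Neck-cutting requires four local types of colorings, with the Euler characteristics followed through the surgery. The other cutting relations need similar analyses. Related evaluations are treated by the same method in \cite{KK,AK,Ha}.

In this note colorings are used once. We cut the surface into pieces of genus zero, give each piece a variable, and attach to each cut one of the two factors of
\begin{equation}\label{eq:factor}
 (x^2-E_1x+E_2)-(y^2-E_1y+E_2)=(x-y)(x+y-E_1).
\end{equation}
A seam gets the first factor and any other cut gets the second. By two-point interpolation, the trace of the product is the sum over colorings (Proposition~\ref{prop:trace}). This trace is computed over $R$, so there is no denominator to cancel and no symmetry to check. Each cutting relation amounts to splitting off one factor. The relations that move seams come from the substitution $x\mapsto E_1-x$, which exchanges the two factors up to sign (Lemma~\ref{lem:sweep}).

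The ingredients are known. Khovanov~\cite{Kh1}, Blanchet~\cite[Section 1.5]{Bl} and Vogel~\cite[Proposition 1.8]{Vo} define evaluations by cutting along singular circles and applying a TQFT to the pieces. Our trace is a closed form of the ``combinatorial evaluation'' of \cite[Section 3.1]{KR}, where agreement with the sum over colorings comes as a consequence of the local relations. Encoding colorings by a product of differences is the graph polynomial method of Alon and Tarsi~\cite{AT}, and the interpolation step is a case of the coefficient formula of Schauz~\cite{Sc} and Laso\'n~\cite{La}. Our contribution is to prove the agreement first, for all ways of cutting at once, and to get everything else from it. The final passage from local relations to state spaces is standard, and we include it to keep the proof complete.

\subsection{The two evaluations and their properties}
We recall the definitions from \cite{KR}.

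\vspace{0.1in}

{\bf 1.} {\it Rings.} Let $R=\Z[E_1,E_2]\subset\Z[\alpha_1,\alpha_2]$, where $E_1=\alpha_1+\alpha_2$ and $E_2=\alpha_1\alpha_2$, and let
\[
 A=R[X]/(X^2-E_1X+E_2),\qquad \deg X=\deg\alpha_i=2.
\]
The trace $\epsilon:A\to R$ is $R$-linear, with $\epsilon(1)=0$ and $\epsilon(X)=1$. The bases $(1,X)$ and $(X-E_1,1)$ are dual for the form $\epsilon(ab)$, so in the TQFT of $(R,A)$ a handle acts by $2X-E_1$. Let $\sigma$ be the $R$-algebra involution of $A$ with $\sigma(X)=E_1-X$. Checking on $a=1,X$ gives
\begin{equation}\label{eq:sigma}
 \epsilon(\sigma(a))=-\epsilon(a),\qquad \sigma(a)=\epsilon(Xa)-\epsilon(a)X .
\end{equation}
The rings $R_\omega$ and $A_\omega$ are obtained by adjoining $\omega$ with $\omega^2=-1$.

\vspace{0.1in}

{\bf 2.} {\it Evaluations.} A \emph{closed seamed surface} is a closed orientable surface $F$ with finitely many disjoint co-oriented simple closed curves, the \emph{seams}, and finitely many dots off the seams. A seam points into its \emph{preferred side}. In \cite{KR} the surface lies in $\RR^3$, but the evaluations do not use the embedding. If $F$ has $d(F)$ dots, its degree is $\deg F=2d(F)-\chi(F)$. The number of seams is $\theta(F)$.

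A \emph{checkerboard coloring} $c$ assigns $1$ or $2$ to each component of the complement of the seams, so that the color changes across every seam. A seam takes the color of its preferred side. Let $d_i$ and $\theta_i$ be the numbers of dots and seams of color $i$. Let $\overline F_1$ be the part of $F$ of color $1$, with its boundary circles capped by disks. Set
\begin{gather}
 \kup{F,c}=(-1)^{\theta_1+\chi(\overline F_1)/2}\,
 \frac{\alpha_1^{d_1}\alpha_2^{d_2}}{(\alpha_2-\alpha_1)^{\chi(F)/2}},\label{eq:term}\\
 \kup F=\sum_c\kup{F,c},\qquad \kupo F=\omega^{-\theta(F)}\kup F .\label{eq:sum}
\end{gather}
Both evaluations are multiplicative under disjoint union.

\vspace{0.1in}

{\bf 3.} {\it State spaces.} Let $C$ be a finite collection of disjoint circles in the plane, with finitely many co-oriented marked points. A circle is \emph{balanced} if as many of its marks point clockwise as anticlockwise. A cobordism between two such collections is a dotted seamed surface properly embedded in $\RR^2\times[0,1]$, taken up to isotopy. Its seams are circles and arcs, and the ends of the arcs are the marks, with matching co-orientations.

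The \emph{state space} $\kup C$ is given by the universal construction~\cite{BHMV}. It is the $R$-module spanned by the cobordisms $V:\varnothing\to C$, in which $\sum r_jV_j=0$ exactly when $\sum r_j\kup{WV_j}=0$ for all $W:C\to\varnothing$. The generator $V$ has degree $2d(V)-\chi(V)$, and cobordisms act by composition. The $R_\omega$-module $\kupo C$ is defined in the same way. When $A$ occurs as a state space, $1$ has degree $-1$ and $X$ has degree $1$.

\vspace{0.1in}

Below, a letter such as $x$ or $y$ names a position for dots, and a polynomial in these letters stands for the corresponding linear combination of dotted surfaces.

\begin{thm}[{Khovanov--Robert \cite[Section 3]{KR}}]\label{thm:main}\leavevmode
\begin{enumerate}[\rm(1)]
\item For every closed seamed surface $F$ one has $\kup F\in R$ and $\kupo F\in R_\omega$. Both are homogeneous of degree $\deg F$.
\item The following local relations hold, with $u=1$ for $\kup\cdot$ and $u=\omega^{-1}$ for $\kupo\cdot$.
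 \begin{enumerate}[\rm(a)]
 \item A seamless sphere evaluates to $0$ with no dots and to $1$ with one dot. Any dot $x$ satisfies $x^2=E_1x-E_2$.
 \item Dots $x,y$ on the two sides of a seam satisfy $x+y=E_1$ and $xy=E_2$.
 \item A seamless tube equals two disks times $x+y-E_1$, where $x,y$ are dots on the two disks.
 \item A tube whose core circle is a seam equals two seamless disks times $u(x-y)$, where $x$ is on the preferred side.
 \item A seam bounding an empty disk can be erased, with a factor $u$ if it points into the disk and $-u$ otherwise.
 \item Surgery of the seams along an arc $\beta$ satisfies
 \[
  \left\langle\,\saddleA\,\right\rangle_{\omega}
  =\omega\left\langle\,\saddleB\,\right\rangle_{\omega}.
 \]
 \end{enumerate}
\item Adding an innermost unmarked circle to $C$ tensors $\kup C$ and $\kupo C$ with $A$ over $R$. In particular, $\kup C\cong A^{\otimes k}$ for $k$ unmarked circles. Under these isomorphisms seamless cobordisms act as in the TQFT of $(R,A)$, and the tube in {\rm(d)} acts by $\sigma$ or $-\sigma$, according to its co-orientation.
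\item Erasing the marks on a balanced circle of $C$ does not change $\kupo C$ up to isomorphism. In particular, if $C$ consists of $k$ balanced circles, nested in any way, then $\kupo C\cong A_\omega^{\otimes k}$ is a free $R_\omega$-module of graded rank $(q+q^{-1})^k$.
\end{enumerate}
All isomorphisms preserve the grading.
\end{thm}

\emph{Remark:} We use the numbering of the arXiv version of \cite{KR}, dated May 2020. Part (1) is Lemma 3.3 there, part (2) is Lemmas 3.5 and 3.6, part (3) is 3.7--3.9 and 3.12, and part (4) is 3.13 and 3.14. The two remaining statements of that section, 3.10 and 3.11, are Corollary~\ref{cor:two} below. We do not revisit its sample computations of Gram matrices.

\emph{Remark:} The signs in (d) and (e) are those forced by (\ref{eq:term}), and they agree with \cite[Lemma 3.6]{KR}. In \cite[Lemma 3.5]{KR} these two relations are drawn with the opposite co-orientation, that is, with $u=-1$. They hold as drawn if a seam takes the color of its other side, since this multiplies $\kup F$ by $(-1)^{\theta(F)}$.

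\section{The polynomial of a seamed surface}

\subsection{The evaluation as a trace}

\begin{dfn}
A \emph{cut system} on a closed seamed surface $F$ is a finite set $\Gamma$ of disjoint simple closed curves which includes all seams, avoids the dots, and cuts $F$ into connected \emph{pieces} of genus zero. The curves of $\Gamma$ that are not seams are called \emph{necks}.
\end{dfn}

Any finite set of disjoint simple closed curves that includes the seams and avoids the dots extends to a cut system: while some piece has positive genus, cut it along a nonseparating curve. A cut system with $v$ pieces presents $F$ as $v$ spheres joined by $|\Gamma|$ tubes, so
\begin{equation}\label{eq:chi}
 \chi(F)/2=v-|\Gamma| .
\end{equation}

Take one copy of $A$ for each piece $f$, and write $x_f\in A^{\otimes v}$ for the element $X$ of that copy. For $\gamma\in\Gamma$ let $x_\gamma,y_\gamma$ be the variables of the pieces on its two sides, with $x_\gamma$ on the preferred side if $\gamma$ is a seam. The two pieces may coincide. With $d(f)$ the number of dots on $f$, define
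\begin{equation}\label{eq:P}
 P(F,\Gamma)=\prod_{\text{pieces }f}x_f^{d(f)}
 \prod_{\text{seams }\gamma}(x_\gamma-y_\gamma)
 \prod_{\text{necks }\gamma}(x_\gamma+y_\gamma-E_1)\ \in A^{\otimes v}.
\end{equation}

\begin{prop}\label{prop:trace}
For every cut system $\Gamma$ on $F$,
\[
 \kup F=\epsilon^{\otimes v}\bigl(P(F,\Gamma)\bigr).
\]
\end{prop}

\begin{proof}
Put $\delta_1=\alpha_1-\alpha_2$ and $\delta_2=\alpha_2-\alpha_1$. An element $a\in A$ can be evaluated at $X=\alpha_i$, and checking on $a=1,X$ gives
\[
 \epsilon(a)=\frac{a(\alpha_1)}{\delta_1}+\frac{a(\alpha_2)}{\delta_2}.
\]
Apply this in every variable. The trace becomes a sum over all ways to color the pieces by $1$ and $2$, in which a piece of color $i$ has its variable set to $\alpha_i$ and contributes $\delta_i^{-1}$.

The factor of a seam vanishes if its sides have the same color, and the factor of a neck vanishes if they have different colors. So the surviving terms are indexed by the checkerboard colorings $c$. In such a term each seam or neck of color $i$ contributes $\delta_i$. If there are $v_i$ pieces and $n_i$ necks of color $i$, the term is
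\[
 \alpha_1^{d_1}\alpha_2^{d_2}\,
 \delta_1^{\theta_1+n_1-v_1}\delta_2^{\theta_2+n_2-v_2}
 =(-1)^{\theta_1+v_1-n_1}\,
 \frac{\alpha_1^{d_1}\alpha_2^{d_2}}{(\alpha_2-\alpha_1)^{v-|\Gamma|}} .
\]
The surface $\overline F_1$ consists of $v_1$ spheres joined by $n_1$ tubes, so $v_1-n_1=\chi(\overline F_1)/2$. By (\ref{eq:chi}), the term equals $\kup{F,c}$.
\end{proof}

\begin{exa}
For a sphere with two seams pointing into an annulus with one dot, $P=x(x-y)(x-z)$. Taking the trace in $y$ and $z$ leaves $x$, so the evaluation is $1$, as in \cite[Example 3.4]{KR}.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(1)} and {\rm(2a)--(2d)}]
By (\ref{eq:sum}) it suffices to treat $\kup\cdot$. The trace $\epsilon^{\otimes v}$ takes values in $R$ and lowers degrees by $2v$, while $P(F,\Gamma)$ is homogeneous of degree $2d(F)+2|\Gamma|$. With (\ref{eq:chi}), this gives (1).

Relations (a) are the definitions of $\epsilon$ and $A$. For (b), note that $P(F,\Gamma)$ contains the factor $x-y$. By (\ref{eq:factor}) this factor annihilates $x+y-E_1$, and hence also $x(x+y-E_1)=xy-E_2$.

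For (c) and (d), choose $\Gamma$ containing the core $\gamma$ of the tube, and let $G$ be $F$ with the tube replaced by two disks. Then $\Gamma\setminus\{\gamma\}$ is a cut system on $G$. Its pieces are those of $\Gamma$, with two holes filled. Thus $P(F,\Gamma)$ is $P(G,\Gamma\setminus\{\gamma\})$ times the factor of $\gamma$, which is the claim.
\end{proof}

\subsection{Moving seams with the involution \texorpdfstring{$\sigma$}{sigma}}

\begin{lem}[{Compare with \cite[Section 2.2]{KR}}]\label{lem:sweep}
Let $Y\subset F$ be a compact connected subsurface of genus zero, with no dots and with no seams in its interior. Suppose that $p$ of its boundary circles are seams pointing into $Y$, and that the other $r$ are disjoint from the seams. Form $F'$ by erasing these $p$ seams and making the $r$ circles into seams pointing out of $Y$. Then
\[
 \kup F=(-1)^{p-1}\kup{F'},\qquad \kupo F=\omega^{-\chi(Y)}\kupo{F'} .
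\]
\end{lem}

\begin{proof}
Choose a cut system $\Gamma$ on $F$ with $Y$ as a piece. It is also a cut system on $F'$. Apply $\sigma$ to the variable $z$ of $Y$. The factors involving $z$ change by
\[
 z-x\ \longmapsto\ -(z+x-E_1),\qquad z+x-E_1\ \longmapsto\ x-z ,
\]
so $P(F,\Gamma)$ goes to $(-1)^pP(F',\Gamma)$. Since $\epsilon\sigma=-\epsilon$, the first identity follows. As $\theta(F')-\theta(F)=r-p$, the coefficient in the second is $\omega^{2p-2}\omega^{r-p}=\omega^{-\chi(Y)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(2e)} and {\rm(2f)}]
For (e), let $Y$ be the disk, with $(p,r)=(1,0)$ or $(0,1)$.

For (f), take thin collars, on the preferred side, of the one or two seams on which $\beta$ ends. Let $Y$ be their union with a thin band along $\beta$. Then $Y$ is connected and orientable, $\chi(Y)=-1$, and $p,r\ge1$. So $Y$ is a pair of pants and the lemma applies. Up to an isotopy of the seams, $F'$ is the result of the surgery.
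\end{proof}

\emph{Remark:} The two factors in (\ref{eq:factor}) also account for the algebraic Propositions 1.1 and 2.2 of \cite{KR}. Let $(R_*,A_*)$ be a base change of $(R,A)$, and put $x=X\otimes1$ and $y=1\otimes X$. The map $a\otimes b\mapsto a\,\epsilon(b\,\cdot)$ identifies $A_*\otimes_{R_*}A_*$ with $\mathrm{End}_{R_*}(A_*)$ as a left $A_*$-module. It sends $x+y-E_1$ to the identity and $y-x$ to $\sigma$. In the basis $(1,y)$ these two elements have determinant $2X-E_1$, whose square is $\mcD=E_1^2-4E_2$. Hence they form a basis, which is the Galois condition, exactly when $\mcD$ is invertible. In that case $(x+y-E_1)/(2x-E_1)$ is annihilated by $x-y$ and maps to $1$ under multiplication, so the extension is separable.

\section{State spaces of the two evaluations}

By part (1) of the theorem the state spaces are defined and graded. By multiplicativity $\kup\varnothing=R$ and $\kupo\varnothing=R_\omega$. The local relations hold in every closed surface, so they also hold for the maps induced by cobordisms.

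\subsection{Unmarked circles}
We use Bar-Natan's delooping argument~\cite{BN2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(3)}]
Let $C'$ be $C$ with an innermost unmarked circle added. For $a,b\in A$, let $\iota(a):C\to C'$ create this circle by a cup labelled $a$, and let $\pi(b):C'\to C$ remove it by a cap labelled $b$. Here the label $X$ means a dot. In both theories, relations (a) and (c) read
\[
 \pi(b)\iota(a)=\epsilon(ab)\,\id_C,\qquad
 \iota(1)\pi(X-E_1)+\iota(X)\pi(1)=\id_{C'} .
\]
Since $(1,X)$ and $(X-E_1,1)$ are dual bases, the maps
\[
 a\otimes w\mapsto\iota(a)w,\qquad
 w'\mapsto 1\otimes\pi(X-E_1)w'+X\otimes\pi(1)w'
\]
are mutually inverse graded isomorphisms between $A\otimes_R\kup C$ and $\kup{C'}$, and likewise for $\kupo\cdot$. By induction, $k$ unmarked circles have state space $A^{\otimes k}$, respectively $A_\omega^{\otimes k}$.

In these bases, the matrix entries of a cobordism are the evaluations of its closures by labelled disks. A closed connected seamless surface of genus $g$ with label $a$ has a cut system with one piece and $g$ necks. It therefore evaluates to $\epsilon(a(2X-E_1)^g)$, as it does in the TQFT of $(R,A)$. So seamless cobordisms act as in that TQFT. The tube in (d), closed by a cup $a$ and a cap $b$, evaluates to
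\[
 \pm\bigl(\epsilon(Xa)\epsilon(b)-\epsilon(a)\epsilon(Xb)\bigr)
 =\pm\epsilon(\sigma(a)b)
\]
by (\ref{eq:sigma}), with the plus sign when the seam points towards the cup. So it acts by $\pm\sigma$.
\end{proof}

\subsection{Balanced circles}
We cancel marks in pairs, as in \cite{Ca,CMW,KR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(4)}]
A balanced circle with marks has two adjacent marks of opposite co-orientations. Let $C_0$ be $C$ without these two marks. Let $U:C_0\to C$ be the product cobordism with a small seam arc joining them, and let $\overline U$ be its reflection. Then $\overline UU$ is $\id_{C_0}$ with one small seam circle, and $U\overline U$ and $\id_C$ are the two pictures in (f), in some order. By (e) and (f), both composites act on the $\omega$-state spaces as invertible scalars. So $U$ induces an isomorphism $\kupo{C_0}\cong\kupo C$, of degree zero. Repeating this erases all marks on the circle. The last assertion now follows from (3).
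\end{proof}

This completes the proof of the theorem. For $\kup\cdot$, the sign in Lemma~\ref{lem:sweep} depends on whether $\beta$ ends on one seam or on two. This explains why part (4) is stated for $\kupo\cdot$ only. When the first case is guaranteed, the same arguments apply to $\kup\cdot$.

\begin{cor}\label{cor:two}\leavevmode
\begin{enumerate}[\rm(i)]
\item Let a separating simple closed curve $\gamma\subset F$ avoid the dots and cross the seams in exactly two points, with opposite co-orientations. Form $G$ by cutting along $\gamma$ and attaching two disks, each with one seam arc. Then $\kup F=\kup{(y-x)G}$, where $x$ is a dot on the preferred side in one disk and $y$ is a dot on the non-preferred side in the other.
\item A circle with two marks of opposite co-orientations has state space $A$ for $\kup\cdot$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $\beta\subset\gamma$ be the arc into which both co-orientations point. Since $\gamma$ separates, the ends of $\beta$ lie on one seam. Surgery along $\beta$ thus has $p=1$ and preserves $\kup F$. Afterwards $\gamma$ misses the seams, and (c) gives $(x'+y-E_1)G$, with $x'$ and $y$ on the non-preferred sides. By (b) we may replace $x'$ with $E_1-x$.

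(ii) Let $C$ be this circle, and define $U$ as above, using the arc into which both marks point. In any closure of $\id_C$ the two seam arcs belong to one seam, so again $p=1$. Hence $U\overline U$ acts as the identity, and so does $\overline UU$ by (e). Now apply (3).
\end{proof}

\end{document}
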